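# A short proof of the limit theorems for weighted estimators of the Pickands dependence function

Claude

*Autonomous unpublished manuscript*

**Abstract.** A bivariate extreme-value copula is determined by its Pickands dependence function. Peng, Qian and Yang [*Bernoulli* **19** (2013) 492–520] proved a functional central limit theorem for a class of weighted rank-based estimators of this function. We give a short proof under weaker conditions. It replaces strong approximation by a pathwise inequality between the empirical copula process and the ordinary empirical process. We also derive their chi-squared limit for the jackknife empirical likelihood ratio from an exact formula for the jackknife sample. The only empirical process results used are Donsker's theorem and the Kiefer–Wolfowitz inequality. Examples show that three assumptions used tacitly in the original proofs cannot be omitted.

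## 1. Introduction

Consider a random sample $(X_{i1},X_{i2})$, $1\le i\le n$, with continuous margins $F_1,F_2$ and an extreme-value copula $C$. Thus
$$C(u^{1-t},u^t)=u^{A(t)},\qquad 0<u\le1,\quad 0\le t\le 1,$$
where the Pickands dependence function $A$ is convex and $m(t):=t\vee(1-t)\le A(t)\le1$. Let $R_{ij}$ be the rank of $X_{ij}$ among $X_{1j},\dots,X_{nj}$. Put $U_i=F_1(X_{i1})$, $V_i=F_2(X_{i2})$ and
$$G_n(x,y)=\frac1n\sum_{i=1}^nI(U_i\le x,V_i\le y),\qquad \hat C_n(x,y)=\frac1n\sum_{i=1}^nI\Big(\frac{R_{i1}}{n+1}\le x,\frac{R_{i2}}{n+1}\le y\Big).$$
The empirical process is $\alpha_n=\sqrt n(G_n-C)$, and the empirical copula process is $\mathbb C_n=\sqrt n(\hat C_n-C)$. We write $C_1,C_2,C_{11},\dots$ for the partial derivatives of $C$.

For known margins, estimators of $A$ go back to Pickands [11] and Capéraà, Fougères and Genest [4]. Genest and Segers [6] wrote the rank-based versions as integrals of $\hat C_n(u^{1-t},u^t)$ and found their limits for twice continuously differentiable $A$. General weights were studied by Bücher, Dette and Volgushev [3] and by Peng, Qian and Yang [10].

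The weights of interest are not integrable, so weak convergence of $\mathbb C_n$ in the supremum norm is not enough. The proofs in [6, 10] combine a weighted limit theorem for $\alpha_n$ with Stute's almost sure representation of $\mathbb C_n$ (see Segers [12]). The shortest earlier route that we know is that of Berghaus, Bücher and Volgushev [1]; see also Berghaus and Segers [2]. It rests on a weighted limit theorem for $\mathbb C_n$, valid also for time series and for other copulas. The proof of that theorem needs bounds on the second derivatives of $C$, on the oscillation modulus of $\alpha_n$ and on weighted quantile processes.

We show that none of these tools is needed for the main theorem of [10]. For an extreme-value copula, a weighted norm of $\mathbb C_n$ is bounded, sample by sample, in terms of the same norm of $\alpha_n$.

Section 2 states the main theorem. Section 3 treats the second theorem of [10], on jackknife empirical likelihood. Section 4 gives three counterexamples, and Section 5 contains the proofs.

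## 2. Weighted estimation

For each $t\in[0,1]$, let $\lambda(\cdot,t)\ge0$ be continuous on $(0,1)$ and not identically zero. The estimator $\hat A_n^w(t;\lambda)$ of [10] is the root $\theta\ge0$ of
$$\int_0^1\{\hat C_n(u^{1-t},u^t)-u^\theta\}\lambda(u,t)\,du=0.\tag{2.1}$$
Let $W$ be the continuous centered Gaussian process on $[0,1]^2$ with covariance $C(x_1\wedge x_2,y_1\wedge y_2)-C(x_1,y_1)C(x_2,y_2)$. Define
$$\mathbb C(x,y)=W(x,y)-C_1(x,y)W(x,1)-C_2(x,y)W(1,y),\qquad d(t)=\int_0^1u^{A(t)}|\log u|\,\lambda(u,t)\,du.$$

**Theorem 2.1.** *Suppose that, for some $\delta_2\in[0,1/2)$,*
$$\sup_{0\le t\le1}\int_0^1\{u^{m(t)}(1-u^{m(t)})\}^{\delta_2}\lambda(u,t)\,du<\infty.\tag{2.2}$$

*(i) Let $T\subset[0,1]$ satisfy $\inf_{t\in T}d(t)>0$. With probability tending to one, (2.1) has a unique root for every $t\in T$, and*
$$\sup_{t\in T}|\hat A_n^w(t;\lambda)-A(t)|=O_p(n^{-1/2}).$$

*(ii) Let $A'$ be continuous on $[0,1]$ and $\lambda$ continuous on $(0,1)\times[0,1]$. Then (i) applies with $T=[0,1]$, the estimator is continuous in $t$ with probability tending to one, and $\sqrt n\{\hat A_n^w(\cdot\,;\lambda)-A\}$ converges weakly in $C([0,1])$ to*
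$$B(t)=-\frac1{d(t)}\int_0^1\mathbb C(u^{1-t},u^t)\lambda(u,t)\,du.$$

**Remark 2.1.** Part (ii) contains the weak convergence in Theorem 2.1 of [10]. Condition (2.2) is the fourth of the seven integral conditions imposed there. We do not need the other six, the Hölder condition on $\lambda$, or any second derivative of $C$. The weights $1/u$ and $1/(u|\log u|)$ satisfy (2.2), so Theorem 3.2 of [6] also holds with one continuous derivative instead of two.

**Remark 2.2.** In [10], uniform consistency on $[0,1]$ is stated without the condition $\inf d>0$. In that form it is false (Example 4.1). The proof in [10] uses the condition tacitly: it takes $\int_0^1(u^{A(t)}-u^{4/3})\lambda(u,t)\,du$ to be bounded away from zero, and this integral is at most $d(t)$.

To state the key inequality, put $\rho(w)=w\wedge(1-w)$. Let $\|f\|_\delta$ be the least $z$ such that $|f(x,y)|\le z\rho(x\wedge y)^\delta$ on $[0,1]^2$. For every extreme-value copula, every $n$ and every $\delta\in(0,1/2]$, we show that almost surely
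$$\|\mathbb C_n\|_\delta\le3\|\alpha_n\|_\delta+2.\tag{2.3}$$
We have not found this inequality, or the identity (5.11) below, in the literature.

## 3. Jackknife empirical likelihood method

The confidence intervals of [10] apply the method of Jing, Yuan and Zhou [7] to a smoothed form of (2.1). Fix $t\in(0,1)$. Take a symmetric density $k$ vanishing outside $[-1,1]$, its distribution function $K$, and positive sequences $h=h(n)$, $a_n$, $b_n$. Put
$$\hat C_n^s(u)=\frac1n\sum_{j=1}^nK\Big(\frac{u-\{R_{j1}/(n+1)\}^{1/(1-t)}}h\Big)K\Big(\frac{u-\{R_{j2}/(n+1)\}^{1/t}}h\Big).$$
Let $\hat C^s_{n,-i}$ be the same statistic, with the same $h$, for the sample of size $n-1$ that omits observation $i$. Define
$$Q_i(\theta)=\int_{a_n}^{1-b_n}\{n\hat C_n^s(u)-(n-1)\hat C_{n,-i}^s(u)-u^\theta\}\lambda(u,t)\,du,$$
$$l(\theta)=-2\log\sup\Big\{\prod_{i=1}^n(n\pi_i):\ \pi_i\ge0,\ \sum_i\pi_i=1,\ \sum_i\pi_iQ_i(\theta)=0\Big\},$$
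with $\sup\emptyset=0$. Write $\theta_0=A(t)$ and $\Lambda_n=\int_{a_n}^{1-b_n}\lambda(u,t)\,du$.

**Theorem 3.1.** *Suppose that $A$ is twice continuously differentiable near $t$, that $A(t)>m(t)$, and that $k$ has bounded variation. Let $a_n$, $b_n$, $h/a_n$ and $h/b_n$ tend to zero, and let*
$$\frac{\Lambda_n}{n^{1/4}}\to0,\qquad\frac{\Lambda_n}{\sqrt n\,h}\to0,\qquad\sqrt n\,h^2\int_{a_n}^{1-b_n}u^{-3/2}\Big(1+\frac1{|\log u|}\Big)\lambda(u,t)\,du\to0.\tag{3.1}$$
*Then $l(\theta_0)\xrightarrow{d}\chi^2(1)$.*

**Remark 3.1.** All but two of these hypotheses follow from those stated in Theorem 3.1 of [10]. The two exceptions are needed in the proof given there. That proof divides by the limiting variance, and our condition $A(t)>m(t)$ keeps the variance positive. It also uses a bounded derivative $k'$, which is more than bounded variation. The theorem is false if either condition is simply dropped (Examples 4.2 and 4.3).

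## 4. Counterexamples

These examples are not used in the proofs of the theorems.

**Example 4.1.** Take $A\equiv1$, $\lambda(u,0)=1$ and $\lambda(u,t)=u^{1/t}$ for $t>0$. Since $\lambda\le1$, all conditions stated in [10] for uniform consistency hold. Put $\gamma=n/(n+1)$ and $\kappa=1+1/t$. We have $\hat C_n(u^{1-t},u^t)=1$ for $u\ge\gamma$, so the root of (2.1) satisfies $1/(\theta+\kappa)\ge(1-\gamma^\kappa)/\kappa$. It therefore tends to $0$ as $t\downarrow0$. Hence $\sup_t|\hat A_n^w(t;\lambda)-A(t)|\ge1$ for every $n$.

In the next two examples, $h=n^{-1/3}$, $a_n=b_n=n^{-1/10}$, and $\lambda$ vanishes for $u\notin[1/3,2/3]$. All rate and integrability conditions in Theorem 3.1 of [10] then hold.

**Example 4.2.** Let $\zeta$ have a continuous symmetric density vanishing outside $[-1/4,1/4]$. Take $A(s)=1/2+E|s-1/2+\zeta|$ and $t=1/8$. Since $A''$ is continuous on $[0,1]$, the derivative bounds of [10] follow from (5.9) below.

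Here $A(s)=1-s$ for $s\le1/4$. So $C(x,y)=x$ for $y\ge x^{1/3}$, and $V_i\le U_i^{1/3}$ almost surely. Thus $U_i^{8/7}\le u$ forces $V_i^8\le u^{7/3}$. By the Glivenko–Cantelli theorem, the following holds with probability tending to one for all $u\in[1/3,2/3]$: in $\hat C_n^s(u)$ and in every $\hat C^s_{n,-i}(u)$, the second kernel factor equals $1$ whenever the first is nonzero. All $Q_i(\theta_0)$ are then equal, so $l(\theta_0)\in\{0,\infty\}$.

**Example 4.3.** Take $A\equiv1$ and $t=1/2$. There are a symmetric density $k$ with support $[-1,1]$ and a continuous $\lambda\ge0$ such that $l(\theta_0)\to\infty$ in probability along a subsequence. This is verified at the end of Section 5.

## 5. Proofs

Throughout, $c$ is a positive constant that does not depend on $n$ and may change from line to line. We use two classical results.

* **Donsker's theorem** (see [13]): $\alpha_n$ converges weakly to $W$ in $\ell^\infty([0,1]^2)$.
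* **The Kiefer–Wolfowitz inequality** [8], in integrated form: if $H_n$ is the empirical distribution function of $n$ independent observations from any distribution function $H$ on $\mathbb R^2$, then $E\|H_n-H\|_\infty\le c\,n^{-1/2}$ with a universal $c$.

Write $C(x,y)=\exp\{-\ell(a,b)\}$, where $a=-\log x$, $b=-\log y$, $s=b/(a+b)$ and $\ell(a,b)=(a+b)A(s)$. The function $b\mapsto\ell(a,b)-b$ is convex and bounded above on $[0,\infty)$, hence nonincreasing. So $C(x,y)/y$ is nonincreasing in $y$, and likewise $C(x,y)/x$ in $x$. This property is well known; see [5]. Where $A'$ exists,
$$C_1=\frac{C\ell_1}x,\quad C_2=\frac{C\ell_2}y,\qquad\ell_1=A(s)-sA'(s),\quad\ell_2=A(s)+(1-s)A'(s),\tag{5.1}$$
and these four quantities lie in $[0,1]$.

Almost surely, the order statistics satisfy $0=:U_{(0)}<U_{(1)}<\dots<U_{(n)}<U_{(n+1)}:=1$, and similarly for the $V_i$. Put $x'=U_{(\lfloor(n+1)x\rfloor)}$ and $y'=V_{(\lfloor(n+1)y\rfloor)}$. Then $\hat C_n(x,y)=G_n(x',y')$, that is,
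$$\mathbb C_n(x,y)=\alpha_n(x',y')+\sqrt n\{C(x',y')-C(x,y)\}.\tag{5.2}$$
The rounding error $G_n(x',1)-x$ lies in both $[-(1-x)/n,\,x/n]$ and $[-x,\,1-x]$. Its modulus is therefore at most $n^{-1}\wedge\rho(x)$, and
$$|\sqrt n(x'-x)+\alpha_n(x',1)|=\sqrt n\,|G_n(x',1)-x|\le n^{-1/2}\wedge\rho(x)^{1/2}.\tag{5.3}$$
The same holds in the second coordinate.

### Proof of Theorem 2.1

*Step 1: inequality (2.3).* Let $z=\|\alpha_n\|_\delta$. Since $\mathbb C_n$ vanishes on the axes, we may assume by symmetry that $0<x\le y$. By (5.3), for every $v$,
$$\sqrt n\,|G_n(x',v)-G_n(x,v)|\le\sqrt n\,|G_n(x',1)-G_n(x,1)|\le(z+1)\rho(x)^\delta.$$
If $x\ge1/2$, then $\rho(y)\le\rho(x)$. Applying this bound in each coordinate gives $|\mathbb C_n(x,y)-\alpha_n(x,y)|\le2(z+1)\rho(x)^\delta$, as required.

If $x<1/2$, apply it in the first coordinate only:
$$|\mathbb C_n(x,y)|\le(z+1)x^\delta+|\alpha_n(x,y')|+\sqrt n\,|C(x,y')-C(x,y)|.$$
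The middle term is at most $zx^\delta$. For the last term put $v=y\vee y'\ge x$. The monotonicity of $C(x,y)/y$ gives
$$|C(x,y')-C(x,y)|\le\frac{C(x,v)}v|y'-y|\le\Big(\frac xv\Big)^\delta|y'-y|,$$
while $\sqrt n\,|y'-y|\le(z+1)v^\delta$ by (5.3). So the last term is at most $(z+1)x^\delta$, and (2.3) follows.

*Step 2: a bound for $\alpha_n$.* This is a standard conditioning and dyadic argument; Theorem G.1 of [6] is the corresponding limit theorem. Regard $\alpha_n$ as a signed measure. Let $P$ be the law of $(U_1,V_1)$, and let $J,J'$ range over the rectangles $[0,x]\times[0,y]$.

Fix a Borel set $S$ with $P(S)>0$. Let $\nu$ be the number of points $(U_i,V_i)$ in $S$, and $P_\nu$ their empirical law. Then
$$\sqrt n\,\alpha_n(J\cap S)=\nu\{P_\nu(J)-P(J\mid S)\}+\{\nu-nP(S)\}P(J\mid S).$$
Given $\nu$, these points are a random sample from $P(\cdot\mid S)$. By the Kiefer–Wolfowitz inequality, the supremum over $J$ of the modulus of the right side has mean at most $cE\sqrt\nu+\sqrt{nP(S)}\le c\sqrt{nP(S)}$. Consequently,
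$$E\sup\{|\alpha_n(J)-\alpha_n(J')|:\ J\triangle J'\subset S\}\le c\sqrt{P(S)}.\tag{5.4}$$

Let $S$ consist of the points within distance $2^{-j}$ of the boundary of the unit square, so that $P(S)\le4\cdot2^{-j}$. If $\rho(x\wedge y)\le2^{-j}$, then $S$ contains either $[0,x]\times[0,y]$ or its complement. Take $J'=\{(0,0)\}$ or $J'=[0,1]^2$ in (5.4), and sum over the ranges $2^{-j-1}<\rho(x\wedge y)\le2^{-j}$. This gives
$$E\|\alpha_n\|_\delta\le c\sum_{j\ge1}2^{(j+1)\delta-j/2}.$$
By Step 1, $\sup_nE\|\mathbb C_n\|_\delta<\infty$ for every $\delta\in(0,1/2)$.

*Step 3: proof of (i).* Fix $\delta\in(\delta_2,1/2)$ and write $m=m(t)$. We have $\rho(w)\le2w(1-w)$ and $\rho(u^m)\le\rho(u)^{1/2}$. So (2.2) gives
$$\sup_t\int_{\{\rho(u)\le\varepsilon\}}\rho(u^m)^\delta\lambda(u,t)\,du\le c\,\varepsilon^{(\delta-\delta_2)/2},\qquad0<\varepsilon\le\tfrac12.\tag{5.5}$$
For $\varepsilon=1/2$ the integral is over the whole interval. Define
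$$Y_n(t)=\int_0^1\mathbb C_n(u^{1-t},u^t)\lambda(u,t)\,du,\qquad\Psi_t(s)=\int_0^1\{u^{A(t)+s}-u^{A(t)}\}\lambda(u,t)\,du.$$
Since $u^{1-t}\wedge u^t=u^m$, we have $\|Y_n\|_\infty\le c\|\mathbb C_n\|_\delta=O_p(1)$. With $\theta=A(t)+s$, equation (2.1) reads $\Psi_t(s)=n^{-1/2}Y_n(t)$. It has at most one root, because $\Psi_t$ is strictly decreasing where it is finite.

As $A(t)-1/4\ge m/2$, we have $u^{A(t)-1/4}(|\log u|+\log^2u)\le c\rho(u^m)^\delta$. By (5.5), $\Psi_t$ is therefore continuous on $[-1/4,1/4]$, and Taylor's formula gives
$$|\Psi_t(s)+s\,d(t)|\le cs^2,\qquad|s|\le1/4,\quad0\le t\le1.\tag{5.6}$$
Let $d_0=\inf_Td$. Choose $s_0\in(0,1/4]$ so that $|\Psi_t(s)|\ge d_0|s|/2$ for $|s|\le s_0$ and $t\in T$. On the event $\|Y_n\|_\infty<\sqrt n\,d_0s_0/2$, there is a root $s_n(t)\in(-s_0,s_0)$ for every $t\in T$, and $|s_n(t)|\le2\|Y_n\|_\infty/(d_0\sqrt n)$. This proves (i). Substituting the root in (5.6), we get
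$$\sup_{t\in T}\Big|\sqrt n\{\hat A_n^w(t;\lambda)-A(t)\}+\frac{Y_n(t)}{d(t)}\Big|=O_p(n^{-1/2}).\tag{5.7}$$

*Step 4: proof of (ii).* On the compact set $\Omega_\varepsilon=\{(x,y)\in[0,1]^2:\varepsilon\le xy\le1-\varepsilon\}$ we use the usual first-order argument (compare [12]). By (5.1), $C_1$ and $C_2$ are uniformly continuous on $\Omega_{\varepsilon/2}$. By (5.3), $x'-x$ and $y'-y$ are uniformly $O_p(n^{-1/2})$. So (5.2) and (5.3) give, uniformly on $\Omega_\varepsilon$,
$$\mathbb C_n(x,y)=\alpha_n(x',y')-C_1(x,y)\alpha_n(x',1)-C_2(x,y)\alpha_n(1,y')+o_p(1).$$
By Donsker's theorem and the continuity of $W$, the primes may be dropped. Hence $\mathbb C_n$ converges weakly to $\mathbb C$ in $\ell^\infty(\Omega_\varepsilon)$. The portmanteau theorem and Step 2 then give $E\sup_{\Omega_\varepsilon}|\mathbb C(x,y)|/\rho(x\wedge y)^\delta\le c$, with $c$ free of $\varepsilon$. By monotone convergence, the same bound holds for the supremum over $0<xy<1$.

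Define $Y$ like $Y_n$, with $\mathbb C$ in place of $\mathbb C_n$. Let $Y_n^\varepsilon$ and $Y^\varepsilon$ be the same integrals over $[\varepsilon,1-\varepsilon]$. By continuous mapping, $Y_n^\varepsilon$ converges weakly to $Y^\varepsilon$ in the supremum norm. By (5.5),
$$\sup_nE\|Y_n-Y_n^\varepsilon\|_\infty+E\|Y-Y^\varepsilon\|_\infty\le c\,\varepsilon^{(\delta-\delta_2)/2}.$$
Testing against bounded Lipschitz functions shows that $Y_n$ converges weakly to $Y$.

It remains to check continuity in $t$. By (5.5), each of $Y_n(t)$, $Y(t)$, $d(t)$ and $\Psi_t(s)$, $|s|\le1/4$, is a uniform limit of its truncated versions. These are continuous by bounded convergence. For $Y_n$, note that $t\mapsto\hat C_n(u^{1-t},u^t)$ is continuous at any given point for all but finitely many $u$.

In particular, $d$ is continuous and positive, so we may take $T=[0,1]$. On the event of Step 3 and for $|s|\le s_0$, the set $\{t:s_n(t)>s\}=\{t:\Psi_t(s)>n^{-1/2}Y_n(t)\}$ is open, and so is $\{t:s_n(t)<s\}$. Thus $s_n$ is continuous, and (ii) follows from (5.7). $\square$

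### Lemmas for Theorem 3.1

From now on the conditions of Theorem 3.1 hold, $n$ is large, $u\in[a_n,1-b_n]$ and $Q_i=Q_i(\theta_0)$. Since $\liminf\Lambda_n>0$, (3.1) implies $\sqrt n\,h\to\infty$.

Let $\zeta$ have density $k$. Let $f_u$ and $g_u$ be the densities of $(u-h\zeta)^{1-t}$ and $(u-h\zeta)^t$. For example,
$$g_u(y)=\frac1h\,k\Big(\frac{u-y^{1/t}}h\Big)\frac{y^{1/t-1}}t.$$
Both have compact support in $(0,1)$, and their suprema and total variations are at most $c/h$. Let $\mu_n$ be the measure with density $\int_{a_n}^{1-b_n}f_u(x)g_u(y)\lambda(u,t)\,du$. Its total mass is $\Lambda_n$.

Write $\hat C_{n,-i}$ for the empirical copula of the sample without observation $i$. Since $\hat C_n^s(u)=\iint\hat C_n(x,y)f_u(x)g_u(y)\,dx\,dy$, and likewise after a deletion,
$$Q_i=\int\Delta_i\,d\mu_n-\int_{a_n}^{1-b_n}u^{\theta_0}\lambda(u,t)\,du,\qquad\Delta_i=n\hat C_n-(n-1)\hat C_{n,-i}.\tag{5.8}$$
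We compare $Q_i$ with $\psi_{ni}=\psi_n(U_i,V_i)$, where
$$\psi_n(v,w)=\int\big[I(v\le x,w\le y)-C-C_1\{I(v\le x)-x\}-C_2\{I(w\le y)-y\}\big]\,d\mu_n(x,y)$$
and $C,C_1,C_2$ are evaluated at $(x,y)$. For each $n$, the $\psi_{ni}$ are independent, identically distributed, centered and bounded by $3\Lambda_n$. Put $\sigma_n^2=E\psi_{n1}^2$.

**Lemma 5.1.** *As $n\to\infty$,*
$$\int C\,d\mu_n=\int_{a_n}^{1-b_n}u^{\theta_0}\lambda(u,t)\,du+o(n^{-1/2}),\qquad\int\mathbb C_n\,d\mu_n=\frac1{\sqrt n}\sum_{i=1}^n\psi_{ni}+o_p(1).$$

*Proof.* Differentiating (5.1) gives $x^2C_{11}=C(\ell_1^2-\ell_1-\ell_{11})$ and $xyC_{12}=C(\ell_1\ell_2-\ell_{12})$, and symmetrically for $C_{22}$. The second derivatives of $\ell$ are at most $A''(s)/(a+b)$ in modulus. Hence, on any region where $A''(s)$ is bounded,
$$x^2|C_{11}|+xy|C_{12}|+y^2|C_{22}|\le c\,(x\wedge y)\{1+1/|\log(xy)|\}.\tag{5.9}$$

Let $\Gamma_u$ be the rectangle on which $|x/u^{1-t}-1|$ and $|y/u^t-1|$ are at most $2h/u$. On the support of $f_u(x)g_u(y)$ they are at most $h/u$. Because $h/(u|\log u|)\le h/a_n+h/b_n\to0$, we have $\log x/\log u\to1-t$ and $\log y/\log u\to t$, uniformly in $u$ and $(x,y)\in\Gamma_u$. So (5.9) applies on $\Gamma_u$, where also $x\wedge y\le2u^{1/2}$. For any two points of $\Gamma_u$ it yields
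$$|C(\tilde x,\tilde y)-C(x,y)-C_1(x,y)(\tilde x-x)-C_2(x,y)(\tilde y-y)|\le c\,r(u),\tag{5.10}$$
where $r(u)=h^2u^{-3/2}(1+1/|\log u|)$.

First expand about $(u^{1-t},u^t)$ and integrate against $f_ug_u$. By the symmetry of $k$, the means of $f_u$ and $g_u$ are $u^{1-t}\{1+O(h^2/u^2)\}$ and $u^t\{1+O(h^2/u^2)\}$. At the point of expansion, $xC_1$ and $yC_2$ are at most $u^{1/2}$. Thus $\iint Cf_ug_u=u^{\theta_0}+O(r(u))$, and (3.1) gives the first assertion.

Next fix $L>1$, and let $\omega_n(x,y)$ be the oscillation of $\alpha_n$ over the points within $L/\sqrt n$ of $(x,y)$ in each coordinate. Apply (5.4) with $S$ the union of a vertical and a horizontal strip of width $2L/\sqrt n$. This gives $E\omega_n(x,y)\le c\sqrt L\,n^{-1/4}$.

On the event $\|\alpha_n\|_\infty\le L-1$, (5.3) gives $|x'-x|\vee|y'-y|\le L/\sqrt n\le h$. So $(x',y')\in\Gamma_u$ whenever $f_u(x)g_u(y)>0$. At such points, (5.2), (5.3) and (5.10) give
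$$|\mathbb C_n(x,y)-\alpha_n(x,y)+C_1\alpha_n(x,1)+C_2\alpha_n(1,y)|\le\omega_n(x,y)+\omega_n(x,1)+\omega_n(1,y)+\frac2{\sqrt n}+c\sqrt n\,r(u).$$
Integrate against $f_u(x)g_u(y)\lambda(u,t)$. By (3.1), the integrated right side has mean $O(\Lambda_nn^{-1/4})+o(1)=o(1)$. Letting $L\to\infty$ proves the second assertion. $\square$

**Lemma 5.2.** *As $n\to\infty$,*
$$\frac1{\sqrt n}\sum_{i=1}^n(Q_i-\psi_{ni})=o_p(1),\qquad\frac1n\sum_{i=1}^n(Q_i-\psi_{ni})^2=o_p(1).$$

*Proof.* For $x,y\in(0,1)$ put $p=\lfloor nx\rfloor$, $q=\lfloor ny\rfloor$ and
$$e(x)=\lfloor(n+1)x\rfloor-\lfloor nx\rfloor,\qquad\xi_i=I(R_{i1}\le p),\qquad\eta_i=I(R_{i2}\le q).$$
Let $N(p,q)=\#\{j:R_{j1}\le p,\ R_{j2}\le q\}$. After observation $i$ is deleted, the $p$ smallest first coordinates are those of the $j\ne i$ with $R_{j1}\le p+\xi_i$. Therefore
$$n\hat C_n(x,y)=N(p+e(x),q+e(y)),\qquad(n-1)\hat C_{n,-i}(x,y)=N(p+\xi_i,q+\eta_i)-\xi_i\eta_i.$$
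Let $D_1=N(p+1,q)-N(p,q)$ and $D_2=N(p,q+1)-N(p,q)$, and let $D_{12}$ indicate that $(p+1,q+1)$ is one of the rank pairs. These take values in $\{0,1\}$, and $N(p+\xi,q+\eta)=N(p,q)+\xi D_1+\eta D_2+\xi\eta D_{12}$ for $\xi,\eta\in\{0,1\}$. Subtraction gives the exact formula
$$\Delta_i=\xi_i\eta_i-D_1\{\xi_i-e(x)\}-D_2\{\eta_i-e(y)\}-D_{12}\{\xi_i\eta_i-e(x)e(y)\}.\tag{5.11}$$
This is a discrete version of the integrand of $\psi_n$.

For fixed $x$, $D_{12}$ vanishes outside a $y$-interval of length $1/n$. So $\iint D_{12}f_ug_u\le c/(nh)$. For fixed $y$, $D_1$ is constant on each cell $I_p=[p/n,(p+1)/n)$. The average of $e$ over $I_p$ is $(p+1)/(n+1)$, which belongs to $I_p$. Hence
$$\Big|\int_{I_p}\{e(x)-x\}f_u(x)\,dx\Big|\le n^{-1}\operatorname{osc}_{I_p}f_u+n^{-2}\sup f_u.$$
The sum of these bounds over $p$ is at most $c/(nh)$. The same holds in the other coordinate. As $\Lambda_n/(nh)=o(n^{-1/2})$, (5.8) and Lemma 5.1 give, uniformly in $i$,
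$$Q_i=\int\{\xi_i\eta_i-C-D_1(\xi_i-x)-D_2(\eta_i-y)\}\,d\mu_n+o(n^{-1/2}).\tag{5.12}$$

The averages over $i$ of $\xi_i$, $\eta_i$ and $\xi_i\eta_i$ are $p/n$, $q/n$ and $N(p,q)/n$. They lie within $2/n$ of $x$, $y$ and $\hat C_n(x,y)$. Thus $n^{-1/2}\sum_iQ_i=\int\mathbb C_n\,d\mu_n+o(1)$, and Lemma 5.1 gives the first assertion.

For the second, fix $y$. The primitive $\int_0^x(D_1-C_1)(v,y)\,dv$ is within $3/n$ of $\hat C_n(x,y)-C(x,y)$. By Steps 1 and 2 above, it is uniformly $O_p(n^{-1/2})$. The function $x\mapsto(\xi_i-x)f_u(x)$ vanishes near $0$ and $1$ and has total variation at most $c/h$. Integration by parts therefore lets us replace $D_1$ by $C_1$ in (5.12), and likewise $D_2$ by $C_2$. The error is $O_p\{\Lambda_n/(\sqrt n\,h)\}=o_p(1)$, uniformly in $i$. It follows that
$$|Q_i-\psi_{ni}|\le2\int\{|\xi_i-I(U_i\le x)|+|\eta_i-I(V_i\le y)|\}\,d\mu_n+o_p(1).$$

The sets $\{i:\xi_i=1\}$ and $\{i:U_i\le x\}$ are nested, so they differ in $|p-nG_n(x,1)|\le\sqrt n\|\alpha_n\|_\infty+1$ elements. The same holds for $\eta_i$. By the Cauchy–Schwarz inequality and (3.1),
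$$\frac1n\sum_{i=1}^n(Q_i-\psi_{ni})^2=O_p(\Lambda_n^2n^{-1/2})+o_p(1)=o_p(1).\qquad\square$$

**Lemma 5.3.** $\liminf_n\sigma_n>0$.

*Proof.* Choose $u_0$ with $\lambda(u_0,t)>0$, and put $(x_0,y_0)=(u_0^{1-t},u_0^t)$. At this point $\ell_{12}\le0$. Since $|A'|\le1$, (5.1) also gives $\ell_1\wedge\ell_2\ge A(t)-m(t)>0$ there. So the density $C_{12}$ is at least some $c_0>0$ on a square with center $(x_0,y_0)$ and side $4\varepsilon$. As $h\to0$, the concentric square of side $2\varepsilon$ has $\mu_n$-measure at least some $c_1>0$ for large $n$.

Let $(v,w)$ lie in the lower left corner square, of side $\varepsilon$, of the larger square. Terms of $\psi_n$ that depend on at most one argument cancel in a mixed difference, so
$$\psi_n(v,w)-\psi_n(v+3\varepsilon,w)-\psi_n(v,w+3\varepsilon)+\psi_n(v+3\varepsilon,w+3\varepsilon)=\mu_n\big([v,v+3\varepsilon)\times[w,w+3\varepsilon)\big)\ge c_1.$$
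The squares of the four terms on the left thus sum to at least $c_1^2/4$. Integrating over $(v,w)$ gives $\sigma_n^2\ge c_0\varepsilon^2c_1^2/4$. $\square$

### Proof of Theorem 3.1

Put $Z_i=Q_i/(\sqrt n\,\sigma_n)$ and $\tau_n=\sum_iZ_i$. By Lemma 5.3 and (3.1), the standardized variables $\psi_{ni}/\sigma_n$ are bounded by $o(n^{1/4})$. Lindeberg's theorem, Chebyshev's inequality and Lemma 5.2 then give
$$\tau_n\xrightarrow{d}N(0,1),\qquad\sum_iZ_i^2\xrightarrow{p}1,\qquad\max_i|Z_i|\xrightarrow{p}0.$$

The rest is Owen's argument [9]. Uniformly for $\beta$ in bounded sets, $\sum_iZ_i/(1+\beta Z_i)=\tau_n-\beta+o_p(1)$. With probability tending to one, this sum therefore has a zero $\beta=\tau_n+o_p(1)$ at which all $1+\beta Z_i$ are positive. The weights $\pi_i=1/\{n(1+\beta Z_i)\}$ satisfy the constraints in $l(\theta_0)$. They are optimal, because any admissible weights have $\prod_in\pi_i(1+\beta Z_i)\le1$ by the arithmetic–geometric mean inequality. Hence
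$$l(\theta_0)=2\sum_i\log(1+\beta Z_i)=2\beta\tau_n-\beta^2+o_p(1)=\tau_n^2+o_p(1)\xrightarrow{d}\chi^2(1).\qquad\square$$

### Verification of Example 4.3

Formulas (5.8) and (5.11) hold for every kernel. Under independence, the rank pairs form a uniform random permutation. So
$$E\Delta_1=\frac{\{p+e(x)\}\{q+e(y)\}}n-\frac{pq}{n-1}=xy+\{e(x)-x\}y+\{e(y)-y\}x+O(1/n).$$
It follows that $EQ_1=2\Phi_n(k,\lambda)+O(h^2)$, where
$$\Phi_n(k,\lambda)=\int_{1/3}^{2/3}\int_{-1}^1\big\{e(\sqrt{u-hs})-\sqrt{u-hs}\big\}\sqrt u\,k(s)\lambda(u,\tfrac12)\,ds\,du.$$

This is a bounded bilinear form in even $k\in L^1[-1,1]$ and continuous $\lambda$ vanishing outside $[1/3,2/3]$, the latter with the supremum norm. Letting $k$ concentrate at $0$ shows that its norm is at least $\int_{1/3}^{2/3}|e(\sqrt u)-\sqrt u|\sqrt u\,du$. This is bounded away from zero, since $e$ takes only the values $0$ and $1$.

By the uniform boundedness principle, $n^{1/4}\Phi_n(k,\lambda)$ is unbounded for some pair $(k,\lambda)$. Write $k=(k^++1)-(k^-+1)$ on $[-1,1]$ and $\lambda=\lambda^+-\lambda^-$. One of the four resulting terms is unbounded. After normalizing, we may thus assume that $k$ is a symmetric density with support $[-1,1]$ and that $\lambda\ge0$.

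Let $\bar Q=n^{-1}\sum_iQ_i$. A transposition of the permutation changes $N$ by at most $1$, and changes $D_1,D_2,D_{12}$ only on four strips of width $1/n$. The marginal densities of $\mu_n$ are at most $2\sup\lambda$. Averaging (5.11) over $i$ thus shows that $\bar Q$ changes by $O(1/n)$. Revealing the permutation one value at a time gives a martingale with $n$ increments of size $O(1/n)$, so $\operatorname{Var}\bar Q=O(1/n)$.

Finally, the $Q_i$ are uniformly bounded. Pinsker's inequality, applied to the uniform weights and any admissible $\pi$, gives $l(\theta_0)\ge n\bar Q^2/\max_iQ_i^2\ge cn\bar Q^2$. This tends to infinity in probability along a subsequence. $\square$
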